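\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{mathtools, amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Mlf}{\mathcal{M}_{lf}}
\newcommand{\Bcp}{B_c^+}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tot}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Superprocess Representation of Feller Random Measures]{A Direct
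Proof of the Superprocess Representation of Feller Random Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller random measures include the integrated CIR and rough CIR processes.
\v{Z}itkovi\'c recently identified them as the total occupation measures of
Dawson--Watanabe superprocesses over killed subordinators. His proof rests on
Iscoe's formula for weighted occupation times. We prove the theorem, for all
admissible kernels and all locally finite initial measures, from the
definition of the superprocess alone. One contraction solves the
Riccati--Volterra equation, and one telescoping sum shows that its solution
gives the Laplace functional. The argument needs no multi-time Laplace
transforms, no stochastic calculus, and no approximation of the test function
or of the initial measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
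Feller random measures describe the large-scale behavior of Hawkes processes
close to instability \cite{PZ24, Xu24}. Such a measure $\xi$ lives on
$\Rp=[0,\infty)$ and has two parameters, a probability measure $\rho$ and a
locally finite measure $\mu$. Its Laplace functional at $f$ is
$e^{-\ab{\mu,v}}$, where $v$ solves the Riccati--Volterra equation
$v(t)=\int(f-v^2/2)(t+s)\,\rho(\mathrm{d}s)$.

The main theorem of \cite{Zit26} (Theorem 3.1 there) constructs $\xi$ without
Hawkes processes. If $\rho$ is the potential measure of a subordinator $K$
killed at rate one, and $X$ is the Dawson--Watanabe superprocess over $K$
with $X_0=\mu$, then one can take $\xi=\int_0^\infty X_\tau\dd\tau$.

The proof in \cite{Zit26} quotes the Laplace functional of the occupation
measure on a finite horizon from \cite[Theorem 5.15]{Li23}. It then lets the
horizon grow, and passes from finite to locally finite $\mu$. Most of the work
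lies in the quoted formula, which goes back to Iscoe \cite{Isc86}. This note
gives a proof that bypasses it.

\subsection{The verification argument}
We find $v$ first, and then check that the mean of
\begin{align}\label{expo}
  \exp\Bigl(-\int_0^\tau\ab{X_\sigma,f}\dd\sigma-\ab{X_\tau,v}\Bigr)
\end{align}
is the same at $\tau=0$ and at $\tau=\infty$. Over a time step of length $h$,
the integral gains $\ab{X_\tau,f_h}$ in conditional mean, where
$f_h=\int_0^hP_\sigma f\dd\sigma$ and $P$ is the semigroup of $K$. Over the
same step, the transition law of $X$ replaces $v$ by a function $V_h[v]$. The
Riccati--Volterra equation makes these two effects cancel:
\[
  f_h+V_h[v]=v+O(h^2).
\]
It remains to bound the cost of replacing each increment of the integral by
its conditional mean. The preceding increment is already known at time $\tau$,
so this cost is at most twice the $L^1$-distance between consecutive
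increments. The sum of these distances tends to $0$ with $h$, because
translation is continuous in $L^1(\mathbb{R})$.

\subsection{Main results}
The statements below are due to \cite{Zit26}, and our contribution is the
proof. We compare it with the earlier arguments and indicate what it borrows.

\subsubsection{The representation}
Theorem \ref{t:main} is \cite[Theorem 3.1]{Zit26} in full. There are two
standard routes to the occupation-time formula behind it.

The first route computes the joint Laplace transform of $X$ at finitely many
times by induction, and approximates the time integral by Riemann sums. One
must then prove that the solutions of the resulting nonlinear equations
converge, and extend the result from continuous to Borel test functions. See
\cite[Chapter II]{LeG99} and \cite[Chapter 5]{Li23}, and see
\cite[Theorem 9.16]{Daw17} for a version based on a product formula for two
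semigroups. The second route applies It\^o's formula to an exponential like
\eqref{expo}; see \cite[Section II.5]{Per02}. It presupposes the martingale
problem for $X$, including continuity and the quadratic variation of the
martingales. It also requires an extension beyond the domain of the generator.

We take the exponential \eqref{expo} from the second route, and need none of
the other steps of either. The function $v$ depends neither on a horizon nor on
a mesh, so there is no sequence of nonlinear equations to control. Using $f_h$
in place of the Riemann term $hf$ makes the one-step error $O(h^2)$ for every
bounded Borel $f$, so no regularity is needed. Conditioning increments along a
grid is familiar from Rao's proof of the Doob--Meyer decomposition
\cite{Rao69}. Continuity of translation is a classical way to approximate
adapted processes \cite[Chapter IX]{Doo53}.

\subsubsection{Existence and uniqueness}
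In \cite{Zit26}, the solution $v$ is obtained from the superprocess, and its
uniqueness is proved separately (Proposition 2.4 there). A contraction is used
when $\|f\|_\infty<1/2$, in the proof of Theorem 4.4 there. Related results
appear in \cite{PZ24, Xu24}. Our Proposition \ref{p:riccati} obtains existence,
nonnegativity and uniqueness together, for $f$ of any size, by adding a linear
term to both sides of the equation. This device comes from the method of
monotone iteration for semilinear equations \cite{Sat72}. Corollary
\ref{c:all} then shows that the representation covers every Feller random
measure.

\subsection{Organization of the paper}
Section \ref{S:setup} contains the definitions and the result on the
Riccati--Volterra equation. Section \ref{S:repr} states the representation and
the one-step estimate. Appendix \ref{S:dw} defines the superprocess and
computes its mean. Appendices \ref{S:prf2} and \ref{S:prf3} give the remaining
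proofs.

\section{Setup}\label{S:setup}

\subsection{Notation}
We write $\Mlf$ for the space of locally finite Borel measures on $\Rp$, with
the vague topology, and $\ab{\nu,g}$ for $\int g\dd\nu$. A random measure is a
random element of $\Mlf$. All functions are Borel, inequalities between them
are pointwise, and $\|\cdot\|_\infty$ is the supremum norm. The class $\Bcp$
consists of the bounded nonnegative functions on $\Rp$ with bounded support.
With
\[
  w_T:=1_{[0,T]},
\]
we have $f\in\Bcp$ exactly when $0\le f\le cw_T$ for some $c,T>0$.

\subsection{A L\'evy subordinator}
Let $L$ be a subordinator with $L_0=0$ and no killing. Let $\zeta$ be an
independent exponential time of mean one, and let $K$ be $L$ killed at
$\zeta$. The semigroup and the resolvent of $K$ act on bounded functions by
\[
  P_\tau g(t):=e^{-\tau}\,\E[g(t+L_\tau)],\qquad
  U_cg:=\int_0^\infty e^{-c\tau}P_\tau g\dd\tau\quad(c\ge0).
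\]
Let $\rho$ be the law of $L_\zeta$, and put $U:=U_0$. Then
$Ug(t)=\int g(t+s)\,\rho(\mathrm{d}s)$. By Fubini's theorem, both $cUU_c$ and
$cU_cU$ equal $\int_0^\infty(1-e^{-c\tau})P_\tau\dd\tau$, which gives the
resolvent identity
\begin{align}\label{resolvent}
  U=U_c+cUU_c=U_c+cU_cU.
\end{align}
Since $L\ge0$, we also have
\begin{align}\label{decay}
  P_\tau w_T\le e^{-\tau}w_T,\qquad\text{and hence}\qquad
  U_cw_T\le\frac{w_T}{1+c}.
\end{align}

\subsection{Feller random measures}
A law on $\Rp$ is \emph{positive geometrically infinitely divisible} (PGID)
if, for each $p\in(0,1)$, it can be written as
$\sum_{k\ge1}p(1-p)^{k-1}\pi_p^{*k}$ for some law $\pi_p$ on $\Rp$. By
\cite{KMM84}, the PGID laws are precisely the laws $\rho$ of the previous
subsection.

\begin{definition}[{\cite[Definition 2.2]{Zit26}}]\label{d:frm}
Given a PGID law $\rho$ and $\mu\in\Mlf$, a random measure $\xi$ is called a
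\textbf{$(\rho,\mu)$-Feller random measure} if each $f\in\Bcp$ admits a
bounded function $v\ge0$ with
\begin{gather}
  v=U\bigl(f-\tot v^2\bigr),\label{riccati}\\
  \E\bigl[e^{-\ab{\xi,f}}\bigr]=e^{-\ab{\mu,v}}.\label{laplace}
\end{gather}
\end{definition}

\begin{proposition}\label{p:riccati}
If $0\le f\le cw_T$, then \eqref{riccati} has exactly one bounded solution
$v\ge0$, and $v\le cw_T$.
\end{proposition}
\begin{proof}
See Appendix \ref{s:prf-riccati}.
\end{proof}

\section{The superprocess representation}\label{S:repr}

The superprocess $X$ and its log-Laplace operators $V_h$ are defined in
Appendix \ref{S:dw}.

\begin{theorem}\label{t:main}
Let the PGID law $\rho$ be the law of $L_\zeta$, and let $\mu\in\Mlf$. Let $X$
be a Dawson--Watanabe superprocess with spatial motion $K$, branching
mechanism $\lambda\mapsto\lambda^2/2$ and $X_0=\mu$. Then
\begin{align}\label{occup}
  \xi(A):=\int_0^\infty X_\tau(A)\dd\tau,\qquad A\subseteq\Rp\text{ Borel},
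\end{align}
defines a $(\rho,\mu)$-Feller random measure.
\end{theorem}
\begin{proof}
See Appendix \ref{s:prf-main}.
\end{proof}

The equation \eqref{riccati} enters the proof through the following estimate.

\begin{lemma}[One step]\label{l:step}
Let $f$, $c$, $T$ and $v$ be as in Proposition \ref{p:riccati}. Put
$f_h:=\int_0^hP_\sigma f\dd\sigma$ and $C:=c^2(1+c)/2$. Then
\[
  \bigl|f_h+V_h[v]-v\bigr|\le Ch^2w_T\qquad\text{for all }h\ge0.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{s:prf-step}.
\end{proof}

\begin{corollary}\label{c:all}
For every PGID law $\rho$ and every $\mu\in\Mlf$, there is exactly one law of a
$(\rho,\mu)$-Feller random measure. It is the law of an occupation measure
\eqref{occup}.
\end{corollary}
\begin{proof}
See Appendix \ref{s:prf-all}.
\end{proof}

\begin{remark}
Beyond the fact that $P$ is a measurable semigroup of positive kernels with
$P_\tau1\le e^{-\tau}$, the proof of Theorem \ref{t:main} uses only
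\eqref{decay}. In particular, it makes no difference whether $\rho$ has an
atom at the origin.
\end{remark}

\appendix

\section{Dawson--Watanabe superprocesses}\label{S:dw}

\subsection{Definition}
For $F\in\Bcp$, let $(h,t)\mapsto V_h[F](t)$ be the nonnegative measurable
solution of the log-Laplace equation
\begin{align}\label{loglap}
  V_h[F]=P_hF-\tot\int_0^hP_\sigma\bigl(V_{h-\sigma}[F]^2\bigr)\dd\sigma,
  \qquad h\ge0.
\end{align}
It exists and is unique \cite[Proposition 2.20]{Li23}. Dropping the integral
and using \eqref{decay}, we see that
\begin{align}\label{Vbound}
  0\le F\le cw_T\quad\text{implies}\quad 0\le V_h[F]\le P_hF\le cw_T.
\end{align}

\begin{definition}\label{d:dw}
A \textbf{Dawson--Watanabe superprocess} with spatial motion $K$ and branching
mechanism $\lambda\mapsto\lambda^2/2$ is a right-continuous $\Mlf$-valued
process $X$, adapted to a filtration $\{\sF_\tau\}_{\tau\ge0}$, such that
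\begin{align}\label{markov}
  \E\bigl[e^{-\ab{X_{\tau+h},F}}\bigm|\sF_\tau\bigr]=e^{-\ab{X_\tau,V_h[F]}}
  \qquad\text{for all }\tau,h\ge0\text{ and }F\in\Bcp.
\end{align}
\end{definition}

In the proof of Theorem \ref{t:main}, right-continuity serves only to make $X$
progressively measurable. Thus $\int_0^\tau\ab{X_\sigma,F}\dd\sigma$ is well
defined and $\sF_\tau$-measurable for each Borel $F\ge0$.

\begin{remark}
The process of \cite[Appendix A]{Zit26} satisfies Definition \ref{d:dw}. For
finite $\mu$, \eqref{markov} is its defining Markov property. For general
$\mu$, it is specified by requiring that its restriction to each $[0,n)$ have
the same law as for the initial measure $\mu|_{[0,n)}$. If $F\le cw_T$ and
$n>T$, then $F$ and $V_h[F]$ vanish outside $[0,n)$. Hence the two exponentials
in \eqref{markov} have equal integrals over every event determined by that
restriction up to time $\tau$. As $n$ varies, these events form a $\pi$-system
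generating $\sigma(X_\sigma:\sigma\le\tau)$, so \eqref{markov} holds.
\end{remark}

\subsection{The first moment}
We include the usual derivation of the mean.

\begin{lemma}\label{l:mean}
For $F\in\Bcp$ and $\tau,h\ge0$, we have
$\E[\ab{X_{\tau+h},F}\mid\sF_\tau]=\ab{X_\tau,P_hF}$. In particular, if
$X_0=\mu$, then
\begin{align}\label{mass}
  \E\ab{X_\tau,w_T}\le e^{-\tau}\mu[0,T].
\end{align}
\end{lemma}
\begin{proof}
Let $F\le cw_T$ and $\eps>0$. Inserting the bound $V_\sigma[\eps F]\le\eps c$
of \eqref{Vbound} into \eqref{loglap} gives
$0\le P_hF-\eps^{-1}V_h[\eps F]\le\eps c^2h/2$. All these functions vanish
outside $[0,T]$, so $\eps^{-1}\ab{X_\tau,V_h[\eps F]}\to\ab{X_\tau,P_hF}$ as
$\eps\downarrow0$. Now apply \eqref{markov} to $\eps F$, subtract both sides
from $1$, and divide by $\eps$. Since $(1-e^{-\eps x})/\eps\uparrow x$ for
$x\ge0$, monotone convergence gives the first claim. The second follows from
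\eqref{decay}.
\end{proof}

\section{Proofs for Section \ref{S:setup}}\label{S:prf2}

\subsection{Proof of Proposition \ref{p:riccati}}\label{s:prf-riccati}
The set $S:=\{u:0\le u\le cw_T\}$ is complete under $\|\cdot\|_\infty$. For
$u\in S$, put
\[
  \Phi(u):=U_c\bigl(f+cu-\tot u^2\bigr).
\]
On $[0,c]$, the function $x\mapsto cx-x^2/2$ is $c$-Lipschitz and lies between
$0$ and $cx$. The argument of $U_c$ therefore lies between $0$ and
$c(1+c)w_T$. By \eqref{decay}, $\Phi$ maps $S$ into itself, with Lipschitz
constant at most $c/(1+c)<1$. Let $v$ be its unique fixed point, and set
$g:=f-v^2/2$, so that $v=U_c(g+cv)$. The first equality in \eqref{resolvent}
gives $U(g+cv)=v+cUv$. Thus $Ug=v$, which is \eqref{riccati}.

Conversely, let $u\ge0$ be a bounded solution of \eqref{riccati}. Then
$u\le Uf\le cw_T$, so $u\in S$. Applying $U=U_c+cU_cU$ to $f-u^2/2$ gives
$u=\Phi(u)$, and so $u=v$.\qed

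\section{Proofs for Section \ref{S:repr}}\label{S:prf3}

\subsection{Proof of Lemma \ref{l:step}}\label{s:prf-step}
Splitting the integral $v=\int_0^\infty P_\sigma(f-v^2/2)\dd\sigma$ at $h$, we
get
\[
  v=P_hv+f_h-\tot\int_0^hP_\sigma(v^2)\dd\sigma.
\]
Subtract \eqref{loglap} with $F=v$, and write $d_h:=v-V_h[v]$. Both $v$ and
$V_\sigma[v]$ lie between $0$ and $cw_T$, by \eqref{Vbound}, so
\begin{align}\label{boot}
  |d_h-f_h|
  =\tot\Bigl|\int_0^hP_\sigma\bigl(v^2-V_{h-\sigma}[v]^2\bigr)\dd\sigma\Bigr|
  \le c\int_0^hP_\sigma|d_{h-\sigma}|\dd\sigma.
\end{align}
Since $|d_\sigma|\le cw_T$, $P_\sigma w_T\le w_T$ and $0\le f_h\le chw_T$, this
yields $|d_h|\le c(1+c)hw_T$ for every $h\ge0$. Inserting the latter bound into
\eqref{boot} gives $|d_h-f_h|\le Ch^2w_T$.\qed

\subsection{Proof of Theorem \ref{t:main}}\label{s:prf-main}
By \eqref{mass}, we have $\E\,\xi[0,T]\le\mu[0,T]$ for every $T$, so $\xi$ is
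a.s.\ locally finite. Fix $f$ with $0\le f\le cw_T$, let $v$ be given by
Proposition \ref{p:riccati}, and put $m:=\mu[0,T]$. We have to prove
\eqref{laplace}.

Set $H_\tau:=\ab{X_\tau,f}$ for $\tau\ge0$ and $H_\tau:=0$ for $\tau<0$. Then
$\int H_\tau\dd\tau=\ab{\xi,f}$ is integrable. Fix $h>0$ and, for integers
$n\ge0$, define
\[
  A_n:=\int_0^{nh}H_\tau\dd\tau,\qquad
  D_n:=A_{n+1}-A_n,\qquad
  Z_n:=A_n+\ab{X_{nh},v},
\]
with $D_{-1}:=0$. We have $Z_0=\ab{\mu,v}$. Moreover, $Z_n\to\ab{\xi,f}$ in
$L^1$, since $\E|Z_n-\ab{\xi,f}|\le2cme^{-nh}$ by \eqref{mass}.

\smallskip
\emph{Step 1: a single increment.} By Lemma \ref{l:mean} and Tonelli's theorem,
$\E[D_n\mid\sF_{nh}]=\ab{X_{nh},f_h}$. Consider
\begin{align*}
  Z_n'&:=A_n+\ab{X_{nh},f_h}+\ab{X_{(n+1)h},v},\\
  Z_n''&:=A_n+\ab{X_{nh},f_h}+\ab{X_{nh},V_h[v]}.
\end{align*}
The first two terms in each line are $\sF_{nh}$-measurable, so \eqref{markov}
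gives $\E e^{-Z_n'}=\E e^{-Z_n''}$. Since $x\mapsto e^{-x}$ is $1$-Lipschitz on
$[0,\infty)$, it follows that
\begin{align}\label{increment}
  \bigl|\E e^{-Z_{n+1}}-\E e^{-Z_n}\bigr|
  \le\E|Z_{n+1}-Z_n'|+\E|Z_n''-Z_n|.
\end{align}
By Lemma \ref{l:step} and \eqref{mass}, the last term satisfies
\[
  \E|Z_n''-Z_n|=\E\bigl|\ab{X_{nh},f_h+V_h[v]-v}\bigr|\le Cmh^2e^{-nh}.
\]
For the other term, put $\Delta_n:=D_n-D_{n-1}$. As $D_{n-1}$ is
$\sF_{nh}$-measurable,
\[
  Z_{n+1}-Z_n'=D_n-\E[D_n\mid\sF_{nh}]=\Delta_n-\E[\Delta_n\mid\sF_{nh}],
\]
and therefore
\[
  \E|Z_{n+1}-Z_n'|\le2\,\E|\Delta_n|
  \le2\,\E\int_{nh}^{(n+1)h}|H_\tau-H_{\tau-h}|\dd\tau.
\]

\smallskip
\emph{Step 2: summation.} Adding up \eqref{increment} over $n\ge0$, we obtain
\[
  \bigl|\E e^{-\ab{\xi,f}}-e^{-\ab{\mu,v}}\bigr|
  \le2\,\E\int_0^\infty|H_\tau-H_{\tau-h}|\dd\tau+\frac{Cmh^2}{1-e^{-h}}.
\]
The left-hand side does not depend on $h$. Let $h\downarrow0$. The last term
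tends to $0$. Almost every path of $H$ belongs to $L^1(\mathbb{R})$, where
translation is continuous, so the integral tends to $0$ a.s. It is bounded by
the integrable random variable $2\ab{\xi,f}$, so its expectation tends to $0$
as well. This proves \eqref{laplace}.\qed

\subsection{Proof of Corollary \ref{c:all}}\label{s:prf-all}
By Proposition \ref{p:riccati}, the pair $(\rho,\mu)$ determines the Laplace
functional \eqref{laplace} on $\Bcp$, and hence the law of $\xi$. In view of
Theorem \ref{t:main}, it remains to check that $L$ and $X$ exist.

For $L$, we recall the argument of \cite{KMM84}. Let hats denote Laplace
transforms, and put $\psi:=1/\hat\rho-1$. The PGID property reads
$\hat\rho=p\hat\pi_p/(1-(1-p)\hat\pi_p)$, that is, $\hat\pi_p=1/(1+p\psi)$. As
$p\downarrow0$, the compound Poisson transforms $\exp(-(1-\hat\pi_p)/p)$
therefore converge to $e^{-\psi}$, which is continuous at $0$. Hence
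$e^{-\psi}$ is the transform of an infinitely divisible law on $\Rp$. For the
corresponding subordinator,
$\E e^{-\lambda L_\zeta}=1/(1+\psi(\lambda))=\hat\rho(\lambda)$.

For each finite initial measure, a process as in Definition \ref{d:dw} exists
by the classical construction of superprocesses
\cite[Chapters 2 and 5]{Li23}. Take independent such processes $X^k$, $k\ge0$,
started from $\mu|_{[k,k+1)}$. By \eqref{mass}, almost surely
$X^k_\tau[0,k)=0$ for all rational $\tau$. This extends to all $\tau$ by
right-continuity, because $[0,k)$ is open in $\Rp$. Thus only finitely many
terms of $X:=\sum_kX^k$ charge a given bounded set, and $X$ is a
right-continuous $\Mlf$-valued process with $X_0=\mu$. By independence, it
satisfies \eqref{markov} in the filtration generated by all the $X^k$.\qed

\end{document}
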